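\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Zhikov's theorem fails in infinite dimension]
{Zhikov's theorem fails in every infinite-dimensional Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Zhikov from 1971 says that if an almost periodic linear system
$x'=A(t)x+f(t)$ in $\R^d$ has a bounded solution, then one of its limiting
equations has a Levitan almost periodic solution. We prove that this fails in
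every infinite-dimensional Banach space, even if the given solution has
relatively compact range, the operators $A(t)$ are compact, and the evolution
operator grows arbitrarily slowly. Hence Zhikov's theorem characterizes finite
dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost periodic linear equations}\
\medskip

We begin by fixing terminology. Let $E$ be a real or complex Banach space and
let $L(E)$ be the space of its bounded operators, with the operator norm. A
continuous function from $\R$ to a Banach space is {\em almost periodic} if its
translates form a relatively compact set for uniform convergence. We study
\begin{equation}\label{eq}
x'=A(t)x+f(t),
\end{equation}
where $A:\R\to L(E)$ and $f:\R\to E$ are almost periodic. All solutions are
defined on $\R$. A solution is called {\em compact} if its range is relatively
compact. The evolution operator of $x'=A(t)x$ is denoted by $U(t,s)$.

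The {\em hull} $\Omega$ is the uniform closure of the set of translates of the
pair $(A,f)$. It is a compact metric space, and translation
$(\omega,t)\mapsto\omega\cdot t$ is a minimal flow on it. The equation with
coefficients $\omega\in\Omega$ is a {\em limiting equation} of \eqref{eq}. In
particular \eqref{eq} is one of its own limiting equations. The solutions of
the limiting equations define a continuous skew product flow
$(\omega,x(0))\mapsto(\omega\cdot t,x(t))$ on $\Omega\times E$. For
$K\subseteq\Omega\times E$ we write $K_\omega=\{x:(\omega,x)\in K\}$.

\medskip

Let $\T=\R/\Z$, and let $|\cdot|_\T$ be the distance to $0$. If $g$ is
continuous on $\T^\N$ and $\la_1,\la_2,\ldots$ belong to a subgroup $\Lambda$
of $\R$, then $t\mapsto g(\la_1t,\la_2t,\ldots)$ is almost periodic. We say that
such a function has {\em frequencies in $\Lambda$}. A {\em Bohr set} is a set
\[
B=\{t\in\R:\ |\chi_i(t)|_\T<\eta,\ 1\le i\le n\},
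\]
where $\eta>0$ and $\chi_1,\ldots,\chi_n:\R\to\T$ are homomorphisms. We do not
require the $\chi_i$ to be continuous. The Bohr sets with continuous $\chi_i$
form a base at $0$ of the {\em Bohr topology} of $\R$. A function which is
continuous for this topology is {\em Levitan almost periodic}; see \cite{LZ}
for this class.

A continuous function $g$ is {\em almost automorphic} if every sequence of
reals has a subsequence $(t_n)$ such that
$\lim_m\lim_n g(t+t_n-t_m)=g(t)$ for all $t$. By a theorem of Veech \cite{V},
if $g$ is scalar and almost automorphic, then for each $\ep>0$ there is a Bohr
set on which $|g(t)-g(0)|<\ep$. A function $x:\R\to E$ has one of these
properties {\em weakly} if $\xi\circ x$ has it for every $\xi\in E^*$.

\subsection{Favard theory without separation}\
\medskip

Suppose that $\dim E<\infty$ and that \eqref{eq} has a bounded solution. Favard
\cite{F} proved that there is an almost periodic solution, provided that every
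nonzero bounded solution of every homogeneous limiting equation is bounded away
from $0$. Levitan obtained a Levitan almost periodic solution by assuming this
separation for $x'=A(t)x$ alone \cite{LZ}. Without separation there may be no
almost periodic solution. This was shown by Zhikov and Levitan \cite{ZL},
Johnson \cite{J}, and Ortega and Tarallo \cite{OT}; see \cite{P26} for recent
work on such examples. Nevertheless, the following holds with no assumption on
the homogeneous equation.

\begin{thm}[Zhikov \cite{Z}]\label{thm-Z}
If $\dim E<\infty$ and \eqref{eq} has a bounded solution, then some limiting
equation has a Levitan almost periodic solution.
\end{thm}

The statement is recalled in \cite[Theorem 1.6]{C}. Its form for almost
automorphic minimal sets is studied by Campos and Tarallo \cite{CT}.

In a Banach space the natural substitute for a bounded solution is a compact
one, and with this change Favard's theorem remains true. The extensions of
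Theorem \ref{thm-Z} to Banach spaces that we know of all put some other
hypothesis in the place of separation, such as stability, or the decay
condition of Caraballo and Cheban \cite{CC}. This leaves the following
question. We have not seen it formally posed, and we know of no answer to it,
even for Hilbert space.

\begin{ques}\label{Q1}
Let $\dim E=\infty$ and suppose that \eqref{eq} has a compact solution. Must
some limiting equation have a Levitan almost periodic solution?
\end{ques}

We show that the answer is negative for every such space and for every
non-cyclic group of frequencies.

\medskip

\noindent{\bf Main Theorem.}\ {\em
Let $E$ be an infinite-dimensional Banach space, $\Lambda$ a non-cyclic
subgroup of $\R$, and $\ep>0$. Let $\rho:[0,\infty)\to(1,\infty)$ be
nondecreasing and unbounded. Then there are a functional $\xi\in E^*$ and
almost periodic $A$ and $f$ with frequencies in $\Lambda$ such that
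\begin{enumerate}
\item $A(t)$ is a compact operator and $\|A(t)\|+\|f(t)\|\le\ep$ for all $t$;
\item $\|U(t,s)\|\le\rho(|t-s|)$ for all $t,s\in\R$;
\item every limiting equation of \eqref{eq} has a compact solution;
\item for every solution $x$ of every limiting equation and every Bohr set $B$,
\[
\sup_{t,t'\in B}|\xi(x(t))-\xi(x(t'))|\ge\tfrac12 .
\]
\end{enumerate}
In particular, no limiting equation has a solution which is weakly Levitan
almost periodic or weakly almost automorphic.}

\medskip

None of the assumptions on $E$, $\Lambda$ and the unboundedness of $\rho$ can be
dropped. For $E$ this is Theorem \ref{thm-Z}. If $\Lambda$ is cyclic, then
\eqref{eq} is periodic, and averaging the translates of a compact solution by
multiples of the period gives a periodic solution in the limit. For bounded
$\rho$ see Proposition \ref{prop-K}(a) below.

\subsection{On the structure of compact solutions}\
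\medskip

The next statement describes what does hold in all Banach spaces. It is not
new in substance. It is the proximality of irreducible affine flows, in its
relative form, for which see Glasner \cite{G75,G76}. We include a proof in
Section 2 because it shows where the dimension enters.

\begin{prop}\label{prop-K}
Suppose that \eqref{eq} has a compact solution. Then there is a compact
invariant set $K\subseteq\Omega\times E$, with nonempty convex fibres, which
has the following property. For any $\omega\in\Omega$ and any solutions $x,y$
of the equation $\omega$ with $x(0),y(0)\in K_\omega$, there are $t_n\in\R$ with
\begin{equation}\label{prox}
\omega\cdot t_n\to\omega,\qquad x(t_n)-y(t_n)\to0 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $\sup_{t\ge s}\|U(t,s)\|<\infty$, then every limiting equation
has an almost periodic solution;
\item[(b)] if $\dim E<\infty$, then for a residual set of $\omega\in\Omega$ the
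equation $\omega$ has a compact Levitan almost periodic solution.
\end{enumerate}
\end{prop}

\begin{rem}
So a counterexample must contain a proximal extension of $\Omega$ with convex
fibres, none of which is a single point. In topological dynamics such
extensions arise from the skew products of Glasner and Weiss \cite{GW}, by
passing to measures on the fibres. Two further things are needed here. The flow
must be generated by bounded operators depending continuously on $\omega$ in
norm, on a prescribed Banach space. Also, all solutions must be controlled, and
not only those in the convex set. We build the equation as a limit of
explicitly solvable ones with widely separated time scales, in the manner of
Anosov and Katok \cite{AK}.
\end{rem}

\section{Proof of Main Theorem}

We first construct certain loops of stochastic matrices. They are then
assembled into a differential equation.

\begin{lem}\label{lem-col}
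For every $r\in\N$ and every nonempty finite set $\Gamma$, there are $N\in\N$
and a map $c:\Z/N\Z\to\Gamma$ with the following property. For all
$n\in\Z/N\Z$ and $\gamma\in\Gamma$ there is an integer $h$ with
$c(n+jh)=\gamma$ for $j=1,\ldots,r$.
\end{lem}

\begin{proof}
Let $D\in\N$ and $N=r(r+1)D+1$. The numbers $jh$ with $1\le j\le r$ and
$rD<h\le(r+1)D$ lie in $[1,N-1]$. They are distinct, because a quotient of two
such $h$ is less than $1+1/r$, whereas $j'/j>1+1/r$ for $j<j'\le r$. Choose the
values of $c$ independently and uniformly in $\Gamma$. For given $n$ and
$\gamma$, the probability that none of these $D$ values of $h$ works is
$(1-|\Gamma|^{-r})^D$. Since $N|\Gamma|(1-|\Gamma|^{-r})^D<1$ for large $D$, a
suitable $c$ exists.
\end{proof}

For $m\ge1$, let $V_m$ be the space of scalar vectors of length $2^m$, with the
$\ell^1$ norm and standard basis $(e_p)_{1\le p\le2^m}$. Let $\sigma(v)$ be the
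sum of the coordinates of $v$, let $V_m^0=\{v\in V_m:\sigma(v)=0\}$, and let
$\Delta_m\subseteq V_m$ be the simplex of probability vectors. We identify
$V_{m+1}$ with $V_m\oplus V_m$ and define maps from $V_{m+1}$ to $V_m$ by
\[
P(v_0,v_1)=v_0+v_1,\qquad P_{i,p}(v_0,v_1)=v_{1-i}+\sigma(v_i)e_p,
\]
where $i\in\{0,1\}$ and $1\le p\le2^m$.

\begin{lem}\label{lem-loop}
For all $m,r\in\N$ there is a smooth map $G:\T\to L(V_{m+1},V_m)$ such that
\begin{enumerate}
\item[(i)] $G(\theta)\Delta_{m+1}=\Delta_m$ for every $\theta\in\T$;
\item[(ii)] for all $\theta$, $i$ and $p$ there is $d\in[0,1)$ with
$G(\theta+jd)=P_{i,p}$ for $j=1,\ldots,r$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-col} to the set $\Gamma$ of all pairs $(i,p)$. Let
$\varphi:[0,1]\to[0,1]$ be smooth, equal to $0$ near the endpoints and equal to
$1$ on $I=[\frac1{4r},1-\frac1{4r}]$. For $\theta=(n+u)/N$ with $n\in\Z$ and
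$0\le u<1$, put
\[
G(\theta)=(1-\varphi(u))P+\varphi(u)P_{c(n)}.
\]
This is a smooth function on $\T$. If $c(n)=(i,p)$, then both $P$ and $P_{i,p}$
map $\Delta_{m+1}$ into $\Delta_m$, and both act as the identity on the summand
with index $1-i$. This gives (i).

For (ii), write $\theta=(n+u)/N$ as above and choose $h$ with $c(n+jh)=(i,p)$
for $1\le j\le r$. Put $\kappa=\frac1{4r}$ if $u\le\frac12$, and
$\kappa=-\frac1{4r}$ otherwise. Then $u+j\kappa\in I$ for $1\le j\le r$, so the
fractional part $d$ of $(h+\kappa)/N$ has the required property.
\end{proof}

By (i), $G(\theta)$ has norm $1$ and preserves $\sigma$. Hence $G(\theta)$ maps
$V_{m+1}^0$ into $V_m^0$, and the derivative $G'(\theta)$ maps all of $V_{m+1}$
into $V_m^0$.

\begin{proof}[Proof of the Main Theorem]
{\em Step 1. Coordinates.}
Since $\dim E=\infty$, an induction gives sequences $a_n\in E$ and
$a_n^*\in E^*$ with $a_n^*(a_n)=1$ and $a_n^*(a_k)=0$ for $k\ne n$. Split them
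into consecutive blocks of lengths $2^m-1$ and rescale each block. This yields
bounded linear maps $J_m:V_m^0\to E$ and $Q_m:E\to V_m^0$ with
\[
Q_mJ_m=\mathrm{Id},\qquad Q_mJ_k=0\quad(k\ne m),\qquad\|J_m\|\le2^{-m}.
\]
Fix $u_m\in\Delta_m$ and put
\[
\mu_m(x)=u_m+Q_mx,\qquad M_m=\sum_{j=1}^{m+1}(1+\|Q_j\|).
\]
For every $x\in E$ we have
\begin{equation}\label{mass}
\sigma(\mu_m(x))=1,\qquad\sum_{j=1}^{m+1}\|\mu_j(x)\|\le M_m(1+\|x\|).
\end{equation}
Let $\ell$ be the first coordinate functional on $V_1$, and let
$\xi=\ell\circ Q_1$.

\medskip
\noindent{\em Step 2. The loops.}
We choose $G_m:\T\to L(V_{m+1},V_m)$ by induction on $m$. Suppose that
$G_1,\ldots,G_{m-1}$ are known. For $\theta\in\T^\N$ and $j\le m$ put
\[
\ell_j(\theta)=\ell\circ G_1(\theta_1)\cdots G_{j-1}(\theta_{j-1})\in V_j^* .
\]
Empty products are identity maps throughout. By uniform continuity there is an
integer $q_m\ge m$ such that
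\begin{equation}\label{cont}
\max_{j\le m}\|\ell_j(\theta')-\ell_j(\theta)\|\le\frac1{mM_m}
\quad\text{if }|\theta'_k-\theta_k|_\T\le\frac1{q_m}\text{ for all }k<m.
\end{equation}
Put $r_m=q_m^{2m}$, and let $G_m$ be given by Lemma \ref{lem-loop} with
$r=r_m$.

Lemma \ref{lem-loop}(i) gives $\ell_m(\theta)(\Delta_m)=\ell(\Delta_1)=[0,1]$.
So $\|\ell_m(\theta)\|=1$, and for all $m$ and $\theta$ there are $p,p'$ with
\begin{equation}\label{ends}
\ell_m(\theta)e_p=0,\qquad\ell_m(\theta)e_{p'}=1 .
\end{equation}

\medskip
\noindent{\em Step 3. The equation.}
For $k\ge1$, $\theta\in\T^\N$ and $x\in E$ define
\[
F_k(\theta,x)=\sum_{m=1}^kJ_m\,G_m(\theta_m)\cdots G_{k-1}(\theta_{k-1})\,
G_k'(\theta_k)\,\mu_{k+1}(x).
\]
Each $J_m$ is applied to a vector of $V_m^0$, by the observation after Lemma
\ref{lem-loop}. Write $F_k(\theta,x)=A_k(\theta)x+f_k(\theta)$. The maps $A_k$
and $f_k$ are norm continuous, and $A_k(\theta)$ has finite rank. Put
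\[
b_k=1+\max_\theta\big(\|A_k(\theta)\|+\|f_k(\theta)\|\big).
\]
Put also $C_0=1$ and $C_n=1+3M_n$ for $n\ge1$. Choose $0=T_0<T_1<\cdots$
tending to infinity, with $\rho(T_n)\ge\rho(0)C_n$.

Nothing so far depends on the frequencies. We now choose positive
$\la_k\in\Lambda$ such that the numbers $\delta_n=\sum_{k>n}\la_kb_k$ satisfy
\begin{align}
\delta_0&\le\min\{1,\ep\},\label{c1}\\
C_nT_{n+1}\delta_n&\le\log\rho(0)&&(n\ge0),\label{c2}\\
\|Q_{n+1}\|\,e^{r_n/\la_n}\,\delta_n&\le1/n&&(n\ge1).\label{c3}
\end{align}
For each $n$, these conditions say that $\delta_n\le\eta_n$, where $\eta_n>0$
is known once $\la_1,\ldots,\la_n$ are known. A non-cyclic subgroup of $\R$ is
dense. So we can successively pick $\la_k\in\Lambda$ with
$0<\la_kb_k\le2^{-k}\min_{n<k}\eta_n$, and then all the conditions hold.

Let $\la=(\la_k)_{k\ge1}$, and regard $\la t$ as a point of $\T^\N$. Define
\[
A(t)=\sum_{k\ge1}\la_kA_k(\la t),\qquad f(t)=\sum_{k\ge1}\la_kf_k(\la t).
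\]
The series $\sum\la_kA_k$ and $\sum\la_kf_k$ converge uniformly on $\T^\N$.
Hence $A$ and $f$ are almost periodic with frequencies in $\Lambda$. Assertion
(1) follows from \eqref{c1} and the finite rank of $A_k$. By compactness of
$\T^\N$, every limiting equation has the form
\begin{equation}\label{lim}
x'=\sum_{k\ge1}\la_kF_k(\theta+\la t,x)
\end{equation}
for some $\theta\in\T^\N$.

From now on $\theta$ is fixed and arbitrary, and we write
$H_k(t)=G_k(\theta_k+\la_kt)$. Thus $H_k'(t)=\la_kG_k'(\theta_k+\la_kt)$. Let
$x$ solve \eqref{lim}, and put $w_m(t)=\mu_m(x(t))$. Applying $Q_m$ to
\eqref{lim} gives
\[
w_m'=\sum_{k\ge m}H_m\cdots H_{k-1}H_k'w_{k+1}=H_m'w_{m+1}+H_mw_{m+1}' .
\]
Consequently
\begin{equation}\label{int}
\nu_m=w_m(t)-H_m(t)w_{m+1}(t)\quad\text{does not depend on }t.
\end{equation}

\medskip
\noindent{\em Step 4. Proof of (2).}
Let $n\ge1$, and let $y$ solve the truncated homogeneous equation
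\[
y'=\sum_{k\le n}\la_kA_k(\theta+\la t)y .
\]
Put $y_m=Q_my$. The computation leading to \eqref{int} shows that $y_{n+1}$ and
the functions $y_m-H_my_{m+1}$, $m\le n$, are constant. So for $m\le n$,
\[
\|y_m(t)\|\le\|y_m(s)\|+\|y_{m+1}(s)\|+\|y_{m+1}(t)\|.
\]
Iterating, we get
$\|y_m(t)\|\le2\sum_{j=m}^{n+1}\|y_j(s)\|\le2M_n\|y(s)\|$. We also have
$y'=\sum_{m\le n}J_my_m'$. Therefore
\[
\|y(t)-y(s)\|\le\sum_{m\le n}2^{-m}\|y_m(t)-y_m(s)\|\le3M_n\|y(s)\| .
\]
So the evolution operator of the truncated equation has norm at most $C_n$ for
all $t,s$. This is trivially true for $n=0$ as well.

The omitted part of the coefficient has norm at most $\delta_n$. Variation of
constants and Gronwall's inequality give
\[
\|U(t,s)\|\le C_n\exp(C_n\delta_n|t-s|)\qquad(n\ge0).
\]
Choose $n$ with $T_n\le|t-s|\le T_{n+1}$. By \eqref{c2}, the right side is at
most $C_n\rho(0)\le\rho(T_n)\le\rho(|t-s|)$.

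\medskip
\noindent{\em Step 5. Proof of (3).}
The set
\[
S=\Big\{\sum_{m\ge1}J_m(v_m-u_m):\ v_m\in\Delta_m\Big\}
\]
is compact, being a continuous image of $\prod_m\Delta_m$. Put
\[
x_n(t)=\sum_{m=1}^nJ_m\big(H_m(t)\cdots H_n(t)u_{n+1}-u_m\big)\in S .
\]
Then $\mu_{k+1}(x_n(t))=H_{k+1}(t)\cdots H_n(t)u_{n+1}$ for $k\le n$, and the
product rule gives
\[
x_n'(t)=\sum_{k\le n}\la_kF_k(\theta+\la t,x_n(t)).
\]
So the functions $x_n:\R\to S$ have a common Lipschitz constant. By the
Arzel\`a--Ascoli theorem a subsequence converges locally uniformly. The series
$\sum\la_kF_k$ converges uniformly on $\T^\N\times S$, so we may pass to the
limit in the integrated equation. The limit solves \eqref{lim} and takes its
values in $S$.

\medskip
\noindent{\em Step 6. Proof of (4).}
Let $x$ be any solution of \eqref{lim}, and put $R=1+\|x(0)\|$. Let $B$ be the
Bohr set defined by $\chi_1,\ldots,\chi_n$ and $\eta$. Fix $m\ge n$ with
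$1/m<\eta$, and put $v=w_{m+1}(0)$.

First we check that $w_{m+1}$ hardly moves during a long time. By \eqref{c1}
and Gronwall's inequality, $1+\|x(t)\|\le Re^{t}$ for $t\ge0$. Since
$Q_{m+1}F_k=0$ for $k\le m$, we get
$\|w_{m+1}'(t)\|\le\|Q_{m+1}\|\delta_mRe^t$. So \eqref{c3} yields
\begin{equation}\label{slow}
\|w_{m+1}(t)-v\|\le R/m\qquad(0\le t\le r_m/\la_m).
\end{equation}

The function $z(t)=\ell(w_1(t))$ differs from $\xi(x(t))$ by a constant.
Iterating \eqref{int}, we obtain
\begin{equation}\label{expand}
z(t)=\sum_{j=1}^m\ell_j(\theta+\la t)\nu_j
+\ell_m(\theta+\la t)H_m(t)w_{m+1}(t).
\end{equation}
Evaluating \eqref{int} at $t=0$ and using \eqref{mass}, we also have
\begin{equation}\label{sizes}
\sum_{j=1}^m\|\nu_j\|\le2M_mR,\qquad\|v\|\le M_mR .
\end{equation}

Now let $(i,p)$ be any pair. Lemma \ref{lem-loop}(ii) gives $d\in[0,1)$ with
$G_m(\theta_m+jd)=P_{i,p}$ for $1\le j\le r_m$. Put $\tau=d/\la_m$ and consider
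the elements
\[
\chi_1(\tau),\ldots,\chi_n(\tau),\ \la_1\tau,\ldots,\la_{m-1}\tau
\]
of $\T$. There are at most $2m$ of them. By Dirichlet's theorem on simultaneous
approximation, there is an integer $j$ with $1\le j\le q_m^{2m}=r_m$ such that
$j$ times each of them is within $1/q_m$ of $0$. Let $t_{i,p}=j\tau$. Since
$1/q_m\le1/m<\eta$, we have $t_{i,p}\in B$. Moreover,
\[
0\le t_{i,p}\le r_m/\la_m,\qquad H_m(t_{i,p})=P_{i,p},\qquad
|\la_kt_{i,p}|_\T\le1/q_m\quad(k<m).
\]
Insert \eqref{cont}, \eqref{slow} and \eqref{sizes} into \eqref{expand}. This
gives
\begin{equation}\label{approx}
\Big|z(t_{i,p})-\sum_{j=1}^m\ell_j(\theta)\nu_j-\ell_m(\theta)P_{i,p}v\Big|
\le\frac{3M_mR}{mM_m}+\frac Rm=\frac{4R}m .
\end{equation}

Write $v=(v_0,v_1)$. By \eqref{mass}, $\sigma(v_0)+\sigma(v_1)=1$, so
$|\sigma(v_i)|\ge\frac12$ for some $i$. With $p,p'$ as in \eqref{ends},
\[
\ell_m(\theta)P_{i,p'}v-\ell_m(\theta)P_{i,p}v=\sigma(v_i).
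\]
Applying \eqref{approx} to $(i,p)$ and to $(i,p')$, we find
\[
|z(t_{i,p'})-z(t_{i,p})|\ge\frac12-\frac{8R}m .
\]
Both times lie in $B$, and $m$ can be arbitrarily large. This proves (4).

Finally, a scalar function which is Levitan almost periodic or almost
automorphic has oscillation less than $\frac12$ on some Bohr set. By (4),
$\xi\circ x$ has neither property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-K}]
Let $S$ be the closed convex hull of the range of a compact solution. It is
compact. Consider the nonempty compact invariant subsets of $\Omega\times S$
with convex fibres. The set of all points whose orbit stays in $\Omega\times S$
is one of them, so by Zorn's lemma there is a minimal one, $K$. Its fibres are
nonempty because the flow on $\Omega$ is minimal.

Let $x,y$ be as in the statement, and let $Z\subseteq K$ be the orbit closure
of $(\omega,\frac12(x(0)+y(0)))$. Let $Z'$ be obtained from $Z$ by replacing
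each fibre with its closed convex hull. The points of $Z'$ are the barycentres
of those probability measures on $Z$ which are carried by a single fibre. These
measures form a weak$^*$ compact set, so $Z'$ is compact. It is invariant
because the flow is affine on fibres. Hence $Z'=K$.

Let $e$ be an extreme point of $K_\omega$. By Milman's theorem,
$e\in Z_\omega$. So there are $t_n$ with $\omega\cdot t_n\to\omega$ and
$\frac12(x(t_n)+y(t_n))\to e$. After passing to a subsequence, $x(t_n)$ and
$y(t_n)$ converge to points of $K_\omega$ with midpoint $e$. Both limits are
therefore equal to $e$, which proves \eqref{prox}.

(a) Let $M=\sup_{t\ge s}\|U(t,s)\|$. The same bound holds for all limiting
equations. Let $x(0),y(0)\in K_\omega$. Choose $s_n\to-\infty$ such that
$(\omega\cdot s_n,x(s_n),y(s_n))$ converges. Given $\eta>0$, property
\eqref{prox} for the two limit solutions provides $t$ such that
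$\|x(s_n+t)-y(s_n+t)\|<\eta$ for all large $n$. Hence
$\|x(0)-y(0)\|\le M\eta$. So every fibre of $K$ is a point, and $K$ is the graph
of a continuous map $g:\Omega\to E$. The solutions $g(\omega\cdot t)$ are almost
periodic.

(b) The map $\omega\mapsto K_\omega$ is upper semicontinuous, so it is
continuous for the Hausdorff metric at a residual set of points. Let $\omega$
be such a point, let $x(0),y(0)\in K_\omega$, and take $t_n$ as in
\eqref{prox}. The time-$t_n$ maps are affine maps of $K_\omega$ onto
$K_{\omega\cdot t_n}\subseteq S$. Since $K_\omega$ has finite dimension, a
subsequence converges uniformly to an affine map, which sends $K_\omega$ onto
itself. Again by finite dimension, this map is injective. It identifies $x(0)$
with $y(0)$, so $K_\omega$ is a point. Then $K_{\omega\cdot t}=\{x(t)\}$ for all
$t$. By compactness of $K$, $x(t)$ is a continuous function of the point
$\omega\cdot t$ of the orbit. As $t\mapsto\omega\cdot t$ is continuous for the
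Bohr topology, so is $x$.
\end{proof}

\begin{cor}\label{cor-char}
For a Banach space $E$ the following are equivalent.
\begin{enumerate}
\item $\dim E<\infty$.
\item Whenever an equation \eqref{eq} in $E$ has a compact solution, some
limiting equation has a Levitan almost periodic solution.
\item Whenever an equation \eqref{eq} in $E$ has a compact solution, some
limiting equation has a weakly Levitan almost periodic solution.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{prop-K}(b) shows that (1) implies (2), and (2) clearly implies
(3). By the Main Theorem, (3) implies (1).
\end{proof}

\begin{rem}\label{rem-qp}
Let $\alpha$ be irrational and take $\Lambda=\Z+\alpha\Z$. Then each $\la_kt$
is an integer combination of $t$ and $\alpha t$, so $A$ and $f$ are continuous
functions of $(t,\alpha t)\in\T^2$. Thus Zhikov's theorem already fails for
quasi-periodic equations with any two rationally independent frequencies.
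\end{rem}

\section{A question}

The functions on $\T^2$ in Remark \ref{rem-qp} are only shown to be continuous.
A very small element of $\Z+\alpha\Z$ has large integer coefficients, and these
enter the derivatives on $\T^2$. So our method does not decide the following.

\begin{ques}
Let $\alpha$ be Diophantine. Suppose that $A$ and $f$ are $C^\infty$ functions
of $(t,\alpha t)\in\T^2$, that each $A(t)$ is a compact operator, and that
\eqref{eq} has a compact solution. Must some limiting equation have a Levitan
almost periodic solution?
\end{ques}

\end{document}
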